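\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\Pr}{\operatorname{\bf Pr}}
\newcommand{\E}{\operatorname{\bf E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Gm}{G_{n,m}^{\delta\ge k+1}}
\newcommand{\mink}{\operatorname{min}^{(k)}}

\title{A short proof that random graphs with minimum degree $k+1$ have $k$-factors, which can be found in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anastos proved that for $k\ge2$ and $c>(k+1)/2$ the random graph with $n$ vertices, $cn$ edges and minimum degree at least $k+1$ w.h.p.\ has a $k$-factor, or is $k$-factor critical when $kn$ is odd, and that the factor can be found in $O(n)$ time. We give a short proof of the whole statement. The analysis of a greedy algorithm is replaced by the construction of a $k$-factor of the limiting tree, which comes down to the log-concavity of $s^{k-1}e^{-\lambda s}$. The argument is the same for all $k$ and $c$ and needs no computer calculation.
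\end{abstract}

\section{Introduction}

This paper concerns spanning regular subgraphs of $\Gm$, a uniformly random simple graph with vertex set $V=[n]$, $m$ edges and all degrees at least $k+1$. A \emph{$k$-matching} is a set of edges that covers each vertex at most $k$ times. It is a \emph{$k$-factor} if it covers each vertex exactly $k$ times. We write $G\in\cP_k$ if either $G$ has a $k$-factor, or $k|V(G)|$ is odd and $G-v$ has a $k$-factor for every vertex $v$.

The model arises from the $(k+1)$-core of $G_{n,p}$, which has this distribution once its vertex set and number of edges are given. Pittel, Spencer and Wormald \cite{PSW} found the threshold at which the core appears. Bollob\'as, Kim and Verstra\"ete \cite{BKV} conjectured that above this threshold the core contains a $k$-regular subgraph w.h.p.\footnote{With high probability, that is, with probability tending to $1$ as $n\to\infty$.} For large $k$, Pra\l at, Verstra\"ete and Wormald \cite{PVW} showed that the $(k+2)$-core lies in $\cP_k$, and Chan and Molloy \cite{CM} showed the same for the $(k+1)$-core. Greedy algorithms for $k=2$ were analysed by Frieze \cite{F} and by Anastos and Frieze \cite{AF}. Anastos \cite{An} then settled the conjecture for every $k\ge2$ by proving the following.

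\begin{theorem}[Anastos]\label{thm:main}
Fix $k\ge2$ and $c>(k+1)/2$, and let $G\sim\Gm$ with $m=(c+o(1))n$. Then w.h.p.\ $G\in\cP_k$. Moreover, there is a randomized algorithm that w.h.p.\ finds in $O(n)$ time a $k$-factor of $G$ if $kn$ is even, and a $k$-factor of $G-v_0$, for any prescribed vertex $v_0$, if $kn$ is odd.
\end{theorem}

The proof in \cite{An} follows a greedy algorithm step by step and confines its state to a sequence of polyhedra. It treats small parameter values separately, checks a number of inequalities by computer, and relies on \cite{AF} for the last stage of the greedy process. Our purpose is to prove Theorem \ref{thm:main} without any of this. We do not revisit the hitting time result of \cite{An}.

We give the edges independent exponential costs and hold back the $\eps n$ most expensive ones. The local limit of $G$ is a tree, and on this tree we construct a random $k$-factor that seldom uses expensive edges. It follows that the cheap edges of $G$ contain a $k$-matching that is only $O(\eps^{3/2}n)$ edges short of a factor. Since $\eps^{3/2}\ll\eps$, the edges held back suffice to complete it. For the algorithm, a standard approximation algorithm finds the first $k$-matching, and the completion is done in rounds whose running times decrease geometrically.

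Several of the ideas come from earlier work. The recursion on the tree, and the use of conditional expectations to return to the finite graph, belong to Aldous's objective method \cite{Al92,Al01}; see \cite{ELMP} for matchings on Galton--Watson trees. Solving such a recursion through a conserved quantity follows Parisi and W\"astlund \cite{PW}. The function in Lemma \ref{lem:ineq} is, up to a constant factor, the one minimized in Salez's formula for the asymptotic $k$-matching number \cite{Sa}, although we do not use that formula. The role of log-concavity for ordinary matchings was found by Bohman and Frieze \cite{BF}; see also \cite{BLS}. Our way of reserving edges is a variant of those in \cite{KLS,An}. Growing alternating trees by sparsity and joining them by reserved edges is also the plan of the last section of \cite{An}. Here the trees are grown from all unsaturated vertices at once.

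Section \ref{sec:model} sets up the model and Section \ref{sec:large} produces the large $k$-matching. Section \ref{sec:reserve} shows that many of the reserved edges are still random. Section \ref{sec:factor} uses them to prove Theorem \ref{thm:main}.

\section{The random sequence model}\label{sec:model}

From now on $k,c,m,G$ are as in Theorem \ref{thm:main} and $n$ is large. Named constants depend only on $k$ and $c$. The \emph{deficiency} of a $k$-matching $M$ of a graph on $n'$ vertices is $kn'-2|M|$. A vertex is \emph{saturated} if it meets $k$ edges of $M$.

Let $Z$ be a Poisson$(\lambda)$ variable conditioned to be at least $k+1$, where $\lambda>0$ is chosen so that $\E Z=2c$. Let $\hat Z$ be a Poisson$(\lambda)$ variable conditioned to be at least $k$. Then
\begin{equation}\label{eq:bias}
j\Pr(Z=j)=2c\Pr(\hat Z=j-1).
\end{equation}
Let $\T$ be the random tree whose root $o$ has $Z$ children and in which every other vertex independently has $\hat Z$ children.

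Choose uniformly a sequence in $V^{2m}$ in which every vertex occurs at least $k+1$ times, and pair off consecutive entries. Conditioned on being simple, the resulting multigraph is distributed as $G$. Conditioned on its degrees $d(v)$, it is the configuration model. A degree sequence has probability proportional to $\prod_v1/d(v)!$. So the degrees are independent truncated Poisson variables of mean $2m/n$, conditioned to sum to $2m$. By the local limit theorem this condition has probability $\Omega(n^{-1/2})$. Chebyshev's inequality, with error probability $O(1/n)$ before conditioning, therefore shows that w.h.p.
\begin{equation}\label{eq:degrees}
|\{v:d(v)=j\}|=(\Pr(Z=j)+o(1))n\ \text{ for each fixed }j,\qquad \sum_v2^{d(v)}\le An,
\end{equation}
where $A=\E2^Z+1$.

We use two standard facts about the configuration model with degrees satisfying \eqref{eq:degrees}. First, it is simple with probability bounded away from zero \cite{Ja}, so whatever holds w.h.p.\ for it also holds w.h.p.\ for $G$. Second, it converges locally in probability to $\T$ \cite[Theorem 4.1]{vdH}. This means that the proportion of vertices whose ball of a fixed radius has a given isomorphism type tends in probability to the probability of that type at the root of $\T$.

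\subsection{Properties of $\Gm$}

Give each edge $e$ of $G$ and of $\T$ an independent \emph{cost} $\xi_e$, exponential with mean $1$. List the edges of $G$ as $e_1,\dots,e_m$ in order of increasing cost, which is a uniformly random order. Let $G_i=(V,\{e_1,\dots,e_i\})$.

\begin{lemma}\label{lem:local}
Fix $r$. Let $\varphi(v)\in[0,d(v)]$ be a measurable function of the ball of radius $r$ about $v$, with its costs. Then $n^{-1}\sum_{v\in V}\varphi(v)\to\E\varphi(o)$ in probability.
\end{lemma}

\begin{proof}
For the average of $\varphi$ over the costs, this follows from local convergence and the uniform integrability given by \eqref{eq:degrees}. Given $G$, the values of $\varphi$ at vertices more than $2r$ apart are independent. The maximum degree is $O(\log n)$ by \eqref{eq:degrees}, so the conditional variance of $n^{-1}\sum_v\varphi(v)$ tends to $0$.
\end{proof}

In particular, only $o(n)$ vertices lie on cycles of any fixed length. Hence w.h.p.\ every family of vertex-disjoint cycles in $G$ has $o(n)$ members.

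Put $K=2\log(9eA)+2$, $K'=2(k+3)K$ and $\beta=e^{-2K'}$. Call $G$ \emph{sparse} if every set of $s$ vertices with $1\le s\le\beta n$ spans at most $(1+K/\log(n/s))s$ edges.

\begin{lemma}\label{lem:sparse}
W.h.p.\ $G$ is sparse.
\end{lemma}

\begin{proof}
We work in the configuration model with degrees satisfying \eqref{eq:degrees}. Let $h=\lfloor Ks/\log(n/s)\rfloor+1$ and $q=s+h$, so that $h\le s$ and $q\le m/2$. A given set of $2q$ half-edges is paired within itself with probability at most $(2q/m)^q\le(3s/n)^q$. The half-edges at a vertex set $U$ have $\prod_{v\in U}2^{d(v)}$ subsets. So the expected number of $s$-sets spanning at least $q$ edges is at most
\[
\frac{(An)^s}{s!}\Big(\frac{3s}n\Big)^{s+h}\le(9eA)^s\Big(\frac sn\Big)^h\le(9eA)^se^{-Ks/2}\Big(\frac sn\Big)^{1/2}=e^{-s}\Big(\frac sn\Big)^{1/2}.
\]
The sum over $s$ is $O(n^{-1/2})$.
\end{proof}

\section{A large $k$-matching}\label{sec:large}

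The aim of this section is the following result.

\begin{theorem}\label{thm:large}
There is a constant $C$ such that, for each fixed $\eps\in(0,1)$, w.h.p.\ $G_{m-\lfloor\eps n\rfloor}$ has a $k$-matching of deficiency at most $C\eps^{3/2}n$.
\end{theorem}

\subsection{An inequality}

For $s\in[0,1]$ let
\[
f(s)=\Pr\big(\mathrm{Bin}(\hat Z,s)<k\big)=1-\frac{\Pr(\mathrm{Poisson}(\lambda s)\ge k)}{\Pr(\mathrm{Poisson}(\lambda)\ge k)}.
\]
Then $f$ decreases from $f(0)=1$ to $f(1)=0$, and $-f'(s)$ is a positive constant times $s^{k-1}e^{-\lambda s}$. Define
\[
F(s)=\int_0^sf,\qquad \Phi(y,z)=F(y)+F(z)-yz.
\]

\begin{lemma}\label{lem:ineq}
$\Phi(f(s),s)>F(1)$ for all $0<s<1$.
\end{lemma}

\begin{proof}
We first show that $h=f\circ f$ has at most one fixed point in $(0,1)$. We use the Schwarzian derivative, a familiar tool for such questions \cite{Si}:
\[
\mathsf Sg=(\log|g'|)''-\tfrac12\big((\log|g'|)'\big)^2=-2|g'|^{1/2}\big(|g'|^{-1/2}\big)''.
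\]
On $(0,1)$ we have $(\log|f'|)''=-(k-1)/s^2<0$, so $\mathsf Sf<0$. The chain rule gives $\mathsf Sh=(\mathsf Sf\circ f)(f')^2+\mathsf Sf<0$. Thus $(h')^{-1/2}$ is strictly convex, and $h'$ takes the value $1$ at most twice. By Rolle's theorem $h$ has at most three fixed points in $[0,1]$, and two of them are $0$ and $1$.

Now let $\psi(s)=\Phi(f(s),s)$. Then $\psi(0)=\psi(1)=F(1)$ and $\psi'(s)=f'(s)(h(s)-s)$, so $\psi'$ has at most one zero in $(0,1)$. Since $k\ge2$ we have $h'(0)=0$, and hence $\psi'>0$ just to the right of $0$. Therefore $\psi$ strictly increases and then strictly decreases back to $F(1)$.
\end{proof}

\subsection{A distributional equation}

Write $\mink$ for the $k$th smallest term of a list.

\begin{lemma}\label{lem:rde}
There is a real random variable $X$, with $\Pr(X>t)=O(e^{-t})$ as $t\to\infty$, such that
\[
\mink\{\xi_i-X_i:1\le i\le\hat Z\}\quad\text{has the same law as }X.
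\]
Here the $X_i$ are copies of $X$, the $\xi_i$ are exponential with mean $1$, and all of these and $\hat Z$ are independent.
\end{lemma}

\begin{proof}
Let $s_*$ be the fixed point of $f$. Since $\Phi(0,0)<F(1)<\Phi(s_*,s_*)$, there is $a\in(0,s_*)$ with $\Phi(a,a)=F(1)$. Consider, for $t\ge0$, the system
\[
y'=f(z)-y,\qquad z'=z-f(y),\qquad y(0)=z(0)=a.
\]
It reads $y'=\partial_z\Phi$, $z'=-\partial_y\Phi$, so $\Phi(y,z)=F(1)$ at all times. By Lemma \ref{lem:ineq} and the symmetry of $\Phi$, neither $y'$ nor $z'$ can vanish while $(y,z)\in(0,1)^2$. As $f(a)>a$, this means that $y$ increases and $z$ decreases.

The solution never leaves $(0,1)^2$. Indeed, $y'\le1-y$ keeps $y$ below $1$, and then $\Phi(y,0)=F(y)<F(1)$ keeps $z$ above $0$. Being monotone, the solution converges to an equilibrium, and by Lemma \ref{lem:ineq} this equilibrium is $(1,0)$.

Extend $y$ to negative arguments by $y(-t)=z(t)$. Then $y$ increases from $0$ to $1$ on $\mathbb R$, and
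\[
y(t)+y'(t)=f(y(-t))\qquad\text{for all }t\in\mathbb R.
\]
Define the law of $X$ by $\Pr(X>t)=f(y(t))$. Then
\[
\Pr(\xi_i-X_i\le t)=\int_0^\infty e^{-s}f(y(s-t))\,ds=\int_0^\infty e^{-s}(y+y')(t-s)\,ds=y(t).
\]
So the $k$th smallest of the $\xi_i-X_i$ exceeds $t$ with probability $\Pr(\mathrm{Bin}(\hat Z,y(t))<k)=f(y(t))$, as required.

For the tail, put $u=1-y$. For $t\ge0$ we have $z<f(y)=O(u)$ and $1-f(z)=O(z^2)$. Hence $u'=-u+1-f(z)\le-u+bu^2$ for some constant $b$. It follows that $e^{-t}(1/u-b)$ is nondecreasing, and it is eventually positive because $u\to0$. Thus $u=O(e^{-t})$, and $\Pr(X>t)=f(y(t))=O(e^{-t})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:large}}

\emph{Weights on the tree.} A \emph{branch} is a Galton--Watson tree with offspring law $\hat Z$, together with its costs. Give the vertices in generation $r$ of a branch independent labels distributed as $X$, and label the earlier generations by
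\[
X_v=\mink\{\xi_{vu}-X_u:u\text{ is a child of }v\}.
\]
By Lemma \ref{lem:rde}, the resulting laws on labelled trees of height $r$ are consistent as $r$ varies. Kolmogorov's extension theorem gives a labelling of the whole branch that obeys this rule, in which the labelled subtrees of the root's children are independent copies of the whole.

Let $B,B'$ be independent branches with root labels $X,X'$, and join their roots by an edge with an independent cost $\xi$. Conditioning on the trees and costs, but not on the labels, define
\[
w(B,\xi,B')=\Pr(\xi<X+X'\mid B,\xi,B').
\]
This function is symmetric in $B$ and $B'$. It assigns a weight $w(e)$ to an edge $e$ of $\T$, in terms of the cost of $e$ and the two components of $\T-e$.

View $\T$ as a root $o$ joined to $Z$ branches by edges of costs $\xi_1,\dots,\xi_Z$. Label these branches independently, with root labels $X_1,\dots,X_Z$. Put $X_i'=\mink\{\xi_j-X_j:j\ne i\}$, which is defined because $Z\ge k+1$. Remove the $i$th edge. Given $Z$, the component of $o$, with root label $X_i'$, is a labelled branch conditioned to have $Z-1$ children at the root. It is independent of $\xi_i$ and of the other labelled component. So the $i$th edge has weight $\Pr(\xi_i<X_i+X_i'\mid\T)$. Also, by \eqref{eq:bias}, every measurable $g\ge0$ satisfies
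\begin{equation}\label{eq:edge}
\E\sum_{e\ni o}g(e)=2c\,\E g(B,\xi,B').
\end{equation}
Almost surely the numbers $\xi_j-X_j$ are distinct, and then $\xi_i<X_i+X_i'$ holds exactly when $\xi_i-X_i$ is among the $k$ smallest of them. Taking conditional expectations given $\T$, we obtain
\begin{equation}\label{eq:k}
\sum_{e\ni o}w(e)=k\qquad\text{almost surely}.
\end{equation}

Let $\tau=\log(1/\eps)$. Edges that cost more than $\tau$ carry little weight:
\begin{equation}\label{eq:tail}
\E[w\mathbf 1_{\xi>\tau}]=\Pr(\tau<\xi<X+X')\le e^{-\tau}\cdot2\Pr(X>\tau/2)=O(\eps^{3/2}).
\end{equation}

\emph{Weights on $G$.} Let $w_r$ be the conditional expectation of $w$ given $\xi$ and the first $r$ generations of $B$ and $B'$, with their costs. By martingale convergence we can fix $r$ so that $\E|w-w_r|\le\eps^{3/2}$. For an edge $e$ of $G$ or $\T$, put $\omega(e)=w_r(e)$ if $\xi_e\le\tau$ and the vertices within distance $r$ of $e$ induce a tree. Put $\omega(e)=0$ otherwise, and write $\omega(v)=\sum_{e\ni v}\omega(e)$. By \eqref{eq:edge}--\eqref{eq:tail},
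\[
\E|k-\omega(o)|\le2c\big(\E|w-w_r|+\E[w\mathbf 1_{\xi>\tau}]\big)=O(\eps^{3/2}).
\]
Lemma \ref{lem:local} now shows that w.h.p.\ $D:=\sum_{v\in V}|k-\omega(v)|=O(\eps^{3/2}n)$, with an implied constant that does not depend on $\eps$. W.h.p.\ $(c+o(1))\eps n>\eps n$ edges cost more than $\tau$, so $\omega$ is supported on $G_{m-\lfloor\eps n\rfloor}$.

\emph{Rounding.} Consider the polytope of weightings of the edges of $G_{m-\lfloor\eps n\rfloor}$ by numbers in $[0,1]$, with sum at most $k$ at every vertex. Decreasing $\omega$ at the vertices where $\omega(v)>k$ gives a point of this polytope with total weight at least
\[
\tfrac12\sum_v\omega(v)-\sum_v(\omega(v)-k)^+=\tfrac12(kn-D).
\]
Take an extreme point of maximum total weight. Let $E'$ be its set of edges of non-integer weight, and let $V'$ be the set of vertices that meet $E'$ and have sum exactly $k$. Extremality gives $|E'|\le|V'|$, while each vertex of $V'$ meets at least two edges of $E'$. So $E'$ is a union of vertex-disjoint cycles, on which consecutive weights add up to $1$. Replace the weights on each cycle by a maximum matching of that cycle. This loses at most $1/2$ per cycle, and there are $o(n)$ cycles. The result is a $k$-matching of deficiency at most $D+o(n)$. \qed

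\section{Reserving random edges}\label{sec:reserve}

From now on $\eps>0$ is a sufficiently small constant, chosen after all other constants, and $m_0=m-\lfloor\eps n\rfloor$.

The first $k+1$ edges at a vertex, in the order $e_1,\dots,e_m$, are its \emph{own} edges. The \emph{skeleton} $S$ consists of the own edges of all vertices. An index $i$ is \emph{free} if $e_i\notin S$. Equivalently, both ends of $e_i$ lie in
\[
V_i=\{v:v\text{ has degree at least }k+1\text{ in }G_{i-1}\}.
\]
A vertex outside $V_i$ meets one of $e_i,\dots,e_m$, so
\begin{equation}\label{eq:Vi}
|V\setminus V_i|\le2(m-i+1).
\end{equation}
Let $\cF_i$ be the $\sigma$-field generated by the skeleton edges with their indices, together with $e_1,\dots,e_i$.

\begin{lemma}\label{lem:free}
\begin{enumerate}[(i)]
\item Given $\cF_{i-1}$, if $i$ is free then $e_i$ is uniform among the pairs in $V_i$ that are not edges of $G_{i-1}$.
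\item There is a constant $\rho>0$, independent of $\eps$, such that w.h.p.\ every interval $I\subseteq(m_0,m]$ of at least $n^{0.2}$ indices contains at least $\rho|I|$ free ones.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The sequence $(e_1,\dots,e_m)$ is uniform among all sequences of distinct pairs that form a graph of minimum degree at least $k+1$. Fix the skeleton edges and their indices. This determines each $V_i$, as the set of vertices meeting at least $k+1$ skeleton edges of index less than $i$.

Fill the free positions in increasing order, putting in position $i$ any pair in $V_i$ that has not occurred earlier. This pair avoids every vertex that has not yet received all its own edges. It also differs from every later skeleton edge, since such an edge has an end outside $V_i$. So these fillings are exactly the outcomes with the given skeleton. All earlier free edges lie inside $V_i$, so the number of choices in position $i$ does not depend on the earlier choices. The claim follows.

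(ii) Call an edge of a graph \emph{heavy} if both its ends have degree at least $k+2$. Then $i$ is free exactly when $e_i$ is heavy in $G_i$. Put $\rho=\frac14\Pr(\hat Z\ge k+1)^2$. By Lemma \ref{lem:local} and \eqref{eq:edge}, w.h.p.\ $G$ has at least $3\rho m$ heavy edges. Fix such a $G$. Deleting an edge destroys at most $2k+3$ heavy edges, so for $i>m_0$ the graph $G_i$ has at least $2\rho m$ of them.

Reveal the order backwards. Given $e_{i+1},\dots,e_m$, the edge $e_i$ is uniform in $G_i$, so $i$ is free with probability at least $2\rho$. The Chernoff bound and a union bound over $I$ finish the proof.
\end{proof}

Let $\cE$ be the event that $G$ is sparse and the conclusions of Theorem \ref{thm:large} and Lemma \ref{lem:free}(ii) hold. Thus $\cE$ holds w.h.p. We use the reserved edges only through the next lemma.

\begin{lemma}\label{lem:sprinkle}
Fix an interval $I$ as in Lemma \ref{lem:free}(ii), and let $0<p\le1/2$. For $i\in I$ let $Q_i$ be an $\cF_{i-1}$-measurable set of pairs. Call $Q_i$ \emph{large} if at least $pn^2+m$ of its pairs lie inside $V_i$. Call $i$ a \emph{hit} if it is free and $e_i\in Q_i$. The probability that $\cE$ holds, every $Q_i$ is large, and there are fewer than $p\rho|I|$ hits is at most $e^{-p\rho|I|/4}$.
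\end{lemma}

\begin{proof}
Condition on $\cF_0$. We may assume that $I$ has at least $\rho|I|$ free indices. Call a free index $i$ successful if it is a hit or $Q_i$ is not large. By Lemma \ref{lem:free}(i), this has probability at least $2p$ given $\cF_{i-1}$. So the number of successes dominates $\mathrm{Bin}(\lceil\rho|I|\rceil,2p)$, and the Chernoff bound applies.
\end{proof}

\section{Finding a $k$-factor}\label{sec:factor}

\subsection{Alternating forests}

Let $M$ be a $k$-matching of $G$ and let $R$ be a nonempty set of unsaturated vertices, the \emph{roots}. We grow a forest in layers $L_0=R,L_1,L_2,\dots$, and call a vertex \emph{even} or \emph{odd} according to its layer.
\begin{itemize}
\item A root scans the first two of its own edges that are not in $M$.
\item Any other even vertex scans the first of its own edges that is not in $M$.
\item An odd vertex scans all its edges in $M$.
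\end{itemize}
The required edges exist because every vertex has $k+1$ own edges. The layer $L_{j+1}$ consists of the vertices outside $L_0\cup\dots\cup L_j$ that are reached by edges scanned from $L_j$. Each of them is attached to one vertex that reached it.

This gives vertex-disjoint trees, one for each root, and uses only edges of $S\cup M$. Each tree has at most $4(1+k+\dots+k^\ell)\le8k^\ell$ vertices in
\[
U_\ell=L_0\cup\dots\cup L_{2\ell+1}.
\]
The path from a root $u$ to an even vertex $x$ alternates between edges outside and inside $M$. \emph{Flipping} this path, that is, taking its symmetric difference with $M$, moves one unit of deficiency from $u$ to $x$.

\begin{lemma}\label{lem:forest}
Suppose that $G$ is sparse.
\begin{enumerate}[(i)]
\item Suppose that $R$ contains all unsaturated vertices and that no scanned edge joins two roots. If $|U_\ell|\le\sigma n$ with $\sigma\le\beta$, then $U_\ell$ contains at least $\frac14|R|k^\ell\exp(-K'\ell/\log(1/\sigma))$ even vertices.
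\item Suppose that $|R|=1$ and that all odd vertices are saturated, except that for $k\ge3$ we allow one odd vertex that meets no edge of $M$. Then the tree has at least $\beta n/3$ even vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat both parts together. Let $\theta\in\{0,1\}$ be the number of unsaturated odd vertices, so that $\theta=0$ in (i) and $k-\theta\ge2$ in (ii). Let $a_j$ be the number of saturated odd vertices in $U_j$. Suppose that $|U_\ell|\le\sigma n\le\beta n$, and put $\eta=K/\log(1/\sigma)\le1/3$. For $j\le\ell$ the set $U_j$ spans at most $(1+\eta)|U_j|$ edges.

We have $a_0\ge(|R|+\theta)/2$. In (ii) this holds because $|L_1|=2$. In (i) the roots scan $2|R|$ distinct edges, so $2|R|\le\frac43(|R|+a_0)$. Every even vertex other than a root is one of at most $k$ children of a saturated odd vertex. Hence
\[
|U_j|\le|R|+\theta+(k+1)a_j\le(k+3)a_j.
\]

For $1\le j\le\ell$, consider the graph on $U_j$ formed by the edges scanned from $L_0,\dots,L_{2j}$. In this graph every even vertex has degree at least $2$, and the $a_{j-1}$ saturated odd vertices of $U_{j-1}$ have degree at least $k+1$. There are at most $a_j-a_{j-1}+\theta$ other vertices, each of degree at least $1$. Summing the degree minus $2$ over $U_j$ gives
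\[
(k-1)a_{j-1}-(a_j-a_{j-1}+\theta)\le2\eta|U_j|\le2(k+3)\eta a_j.
\]
Since $a_{j-1}\ge1$, it follows that
\begin{equation}\label{eq:growth}
a_j\ge\frac{k-\theta}{1+K'/\log(1/\sigma)}\,a_{j-1}.
\end{equation}
An even vertex has at most two children, so $U_\ell$ contains at least $a_\ell/2$ even vertices. This proves (i).

In (ii), suppose that the whole tree has at most $\beta n$ vertices. Then \eqref{eq:growth} with $\sigma=\beta$ gives $a_j\ge\frac43a_{j-1}$ for every $j$, which is impossible. So the tree has more than $\beta n$ vertices, and at least a third of them are even.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}: existence}

Let $W=V$ if $kn$ is even. If $kn$ is odd, in which case $k\ge3$, fix a vertex $v_0$ and let $W=V\setminus\{v_0\}$. We show that the probability that $\cE$ holds and $G[W]$ has no $k$-factor is $e^{-\Omega(n)}$. A union bound over $v_0$ then gives $G\in\cP_k$ w.h.p.

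Let $H_i$ be the subgraph of $S\cup G_i$ induced on $W$. For $i\in I=(m_0,m]$, let $Q_i$ be the set of non-edges of $H_{i-1}$ whose addition increases the maximum size of a $k$-matching. Suppose that $\cE$ holds and that $G[W]$ has no $k$-factor. We claim that every $Q_i$ is large, with $p=\beta^2/20$.

Let $M$ be a maximum $k$-matching of $H_{i-1}$. Its deficiency is positive and even, so we can choose two units of deficiency, at vertices $u,v\in W$ that may coincide. Grow the tree with root $u$. If $v_0$ appears in it, then $v_0$ is an odd leaf, because it meets no edge of $M$. Every other odd vertex is saturated, since otherwise flipping the path to it would enlarge $M$. By Lemma \ref{lem:forest}(ii) there are at least $\beta n/3$ even vertices $x$.

For each such $x$, flip the path from $u$ to $x$. This gives a maximum $k$-matching with units of deficiency at $x$ and $v$. Now repeat the argument with root $v$. We obtain at least $\beta n/3$ vertices $y$ for which some maximum $k$-matching has units of deficiency at $x$ and $y$. If $x\ne y$ and $xy$ is not an edge of $H_{i-1}$, then $xy\in Q_i$. By \eqref{eq:Vi}, the number of pairs of $Q_i$ inside $V_i$ is at least
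\[
\frac12\cdot\frac{\beta n}3\Big(\frac{\beta n}3-1\Big)-m-2\eps n^2\ge pn^2+m,
\]
which proves the claim.

On $\cE$, the graph $H_{m_0}$ has a $k$-matching of deficiency at most $C\eps^{3/2}n+k$. Each hit lowers the minimum deficiency by $2$. As $\eps$ is small, there are fewer than $p\rho|I|$ hits. By Lemma \ref{lem:sprinkle}, all this has probability $e^{-\Omega(n)}$. \qed

\subsection{Proof of Theorem \ref{thm:main}: the algorithm}

We work in the usual RAM model and use two classical facts \cite{MV,GT}. In a graph with $O(n)$ vertices and edges, one can in $O(n)$ time
\begin{enumerate}[(a)]
\item find a matching whose size is within $\eta n$ of the maximum, for any fixed $\eta>0$;
\item given a matching that is not maximum, find a larger one.
\end{enumerate}
Both facts extend to $k$-matchings by the standard reduction. Replace each vertex by $k$ copies. Replace each edge $e=uv$ by an edge $e_ue_v$ on two new vertices, joining $e_u$ to all copies of $u$ and $e_v$ to all copies of $v$. If the original graph has $m'$ edges, then a $k$-matching of size $s$ yields a matching of size $m'+s$, and a matching of size $m'+s$ yields a $k$-matching of size at least $s$.

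Define
\[
\alpha=\frac{e^{-40K'}}{32k^2},\qquad\gamma=\frac\alpha{16},\qquad x_j=\eps^{4/3}(1-\gamma)^j,\qquad m_j=m-\lfloor x_j^{3/4}n\rfloor.
\]
This agrees with the earlier definition of $m_0$. The algorithm is as follows.

\begin{enumerate}
\item Order the edges uniformly at random. Record the own edges of each vertex and the free indices.
\item Using (a), find a $k$-matching $M$ of $G_{m_0}$ whose deficiency is within $\eps^{3/2}n$ of the minimum. Give up if its deficiency exceeds $x_0n$.
\item For $j=0,1,\dots$, as long as $x_jn\ge8/\alpha$, perform the following round.
\begin{enumerate}[(i)]
\item Go through the own edges of the unsaturated vertices. Add to $M$ each one that is not in $M$ and whose ends are both still unsaturated. If the deficiency is now at most $x_{j+1}n$, end the round.
\item Let $\ell$ be the largest integer with $k^\ell\le x_j^{-0.9}$. Grow the layers $L_0,\dots,L_{2\ell}$ from the set $R$ of all unsaturated vertices. Mark all trees as unused.
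\item Read the edges $e_i$ with $m_j<i\le m_{j+1}$ in order. Whenever $i$ is free and $e_i$ joins even vertices of two different unused trees, flip the paths from the two roots to these vertices, add $e_i$ to $M$, and mark both trees as used.
\item Give up if the deficiency still exceeds $x_{j+1}n$.
\end{enumerate}
\item If $kn$ is odd, delete $v_0$ and its edges from $G$ and $M$. Apply (b) until $M$ is maximum.
\end{enumerate}

Just before $e_i$ is read, $M$ is contained in $S\cup G_{i-1}$ and the state of the forest is $\cF_{i-1}$-measurable. In particular a free edge $e_i$ is not yet in $M$. The trees are disjoint, so each augmentation in Step 3(iii) lowers the deficiency by $2$ and leaves the unused trees alternating.

\medskip\noindent\emph{Correctness.} On $\cE$, Step 2 succeeds because $(C+1)\eps^{3/2}\le\eps^{4/3}$. We bound the probability that $\cE$ holds and the algorithm gives up in round $j$. Write $x=x_j$, so that $8/(\alpha n)\le x\le\eps^{4/3}$.

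In Step 3(ii) the deficiency lies between $xn/2$ and $xn$, so $xn/(2k)\le|R|\le xn$. By Step 3(i), no scanned edge joins two roots. Each tree has at most $8x^{-0.9}$ vertices in $U_\ell$, so Lemma \ref{lem:forest}(i) applies with $\sigma=8x^{0.1}$. We have $k^\ell\ge x^{-0.9}/k$, $\ell\le2\log(1/x)$ and $\log(1/\sigma)\ge\frac1{20}\log(1/x)$. Hence the number of even vertices in the forest is at least
\[
\frac14\cdot\frac{xn}{2k}\cdot\frac{x^{-0.9}}k\cdot e^{-40K'}=4\alpha x^{0.1}n.
\]

Let $I=(m_j,m_{j+1}]$. For $i\in I$ let $Q_i$ be the set of pairs of even vertices that lie in different unused trees just before $e_i$ is read. (Set $Q_i=\emptyset$ if the algorithm does not reach this step.) If the round fails, then there are fewer than $\gamma xn$ hits. So the used trees never contain more than $2\gamma xn\cdot8x^{-0.9}=\alpha x^{0.1}n$ vertices. By \eqref{eq:Vi}, at most $2x^{3/4}n\le\alpha x^{0.1}n$ vertices lie outside $V_i$. This leaves at least $2\alpha x^{0.1}n$ even vertices of unused trees in $V_i$.

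A single tree has at most $8x^{-0.9}\le\alpha x^{0.1}n$ vertices, because $xn\ge8/\alpha$. Therefore $Q_i$ has at least $\alpha^2x^{0.2}n^2$ pairs inside $V_i$. Since $x\ge1/n$, it is large with $p=\alpha^2x^{0.2}/2$. Also $|I|\ge\gamma x^{3/4}n/2\ge n^{0.2}$, and, as $\eps$ is small,
\[
p\rho|I|\ge\tfrac14\alpha^2\rho\gamma\,x^{0.95}n\ge\gamma xn.
\]
By Lemma \ref{lem:sprinkle}, the probability that $\cE$ holds and the round fails is at most $\exp(-\Omega(x^{0.95}n))\le\exp(-\Omega(n^{0.05}))$.

There are $O(\log n)$ rounds, so w.h.p.\ the algorithm reaches Step 4, with deficiency less than $8/\alpha$. We have already shown that w.h.p.\ $G\in\cP_k$. In that case Step 4 ends with the required $k$-factor, whichever vertex $v_0$ is prescribed.

\medskip\noindent\emph{Running time.} Steps 1 and 2 take $O(n)$ time. So does Step 4, which applies (b) a bounded number of times. In Step 3 we keep a list of the unsaturated vertices, and we stamp the marks on vertices with the round number so that they never need to be erased. In round $j$ the forest has $O(x_j^{0.1}n)$ vertices, and each of them scans at most $k$ edges. The flipped paths are disjoint subsets of the forest, and $O(x_j^{3/4}n)$ edges are read. So round $j$ takes $O(x_j^{0.1}n)$ time. The $x_j$ decrease geometrically, and the total is $O(n)$. \qed

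\end{document}
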